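\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\D{\Delta}
\def\FP{{\rm FP}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Residually free groups and pairs of factors]{A short proof of the characterization of finitely presented residually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bridson, Howie, Miller and Short
that characterizes the finitely presented residually free groups by their
projections to pairs of limit groups.

Finite presentability is deduced from the Noetherian property of the group
rings of finitely generated virtually nilpotent groups, without the 1-2-3
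Theorem. For the converse, we show that a projection of infinite index gives
rise to infinitely many independent cup products of $\ell^2$-cocycles on a
subgroup of finite index. The cocycles are found by counting generators and
relators.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the problem of recognising which residually free groups
are finitely presented. Baumslag and Roseblade \cite{BR} solved it for
subgroups of a product of two free groups, and Bridson and Miller \cite{BM}
found strong restrictions on the finitely presented subgroups of products of
any number of free and surface groups. The general solution is due to
Bridson, Howie, Miller and Short \cite{BHMS, BHMS2}, and rests on their
earlier paper \cite{BHMS1}. Our purpose is to give a simpler proof of it,
including the part imported from \cite{BHMS1}.

\smallskip

A group is {\em residually free} if each of its non-trivial elements survives
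in some free quotient. A {\em limit group} is a finitely generated group in
which any finite set of non-trivial elements survives in a single free
quotient. Thus limit groups are torsion-free and residually finite, and their
finitely generated subgroups are limit groups.

We write $p_i$ and $p_{ij}$ for the projections of a direct product to a
factor and to a pair of factors. A subgroup $S$ of the product is
{\em subdirect} if every $p_i|_S$ is onto. Following \cite{BHMS}, we call a
subdirect embedding $S\hookrightarrow\G_0\times\dots\times\G_n$
{\em neat} when $\G_0$ is free abelian of finite rank (possibly zero),
$[\G_0:S\cap\G_0]$ is finite, and for each $i\ge1$ the factor $\G_i$ is a
non-abelian limit group with $S\cap\G_i\neq1$. The result to be proved is
Theorem B of \cite{BHMS}.

\begin{letterthm}\label{t:main}
For a finitely generated residually free group $S$, each of the following
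statements implies all the others:
\begin{enumerate}
\item $S$ has a finite presentation;
\item $S$ has type $\FP_2(\Q)$;
\item $H_2(S_0;\Q)$ is finite dimensional whenever $S_0$ has finite index
in $S$;
\item in some neat embedding $S\hookrightarrow\G_0\times\dots\times\G_n$,
all the indices $[\G_i\times\G_j:p_{ij}(S)]$ with $1\le i<j\le n$ are finite;
\item these indices are finite in every neat embedding of $S$.
\end{enumerate}
\end{letterthm}

Two implications carry the weight. The first, from (4) to (1), comes from a
criterion that holds for arbitrary finitely presented factors
\cite[Theorem E]{BHMS}.

\begin{letterthm}\label{t:pairs}
Let $G_1,\dots,G_n$ be finitely presented groups, $n\ge2$. A subgroup
$S\subset G_1\times\dots\times G_n$ is finitely presented provided that
$[G_i\times G_j:p_{ij}(S)]<\infty$ whenever $i<j$.
\end{letterthm}

The proof in \cite{BHMS} goes through an asymmetric form of the 1-2-3 Theorem
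of \cite{BBMS}, in which relators for a fibre product are manufactured from
generators of the second homotopy module of a presentation. Cohen and
Shusterman \cite{CS} have recently extended Theorem \ref{t:pairs} to all
dimensions by means of Wall resolutions, taking the finitely presented case
from \cite{BHMS2}, and Kuckuck \cite{Ku2} has given another proof of their
extension using $\Sigma$-invariants and Novikov homology.

We keep the induction of \cite{BHMS} but replace the 1-2-3 Theorem with
Lemma \ref{l:key}, whose proof takes two paragraphs. Once the factors have
been made free, all but finitely many relations of $S$ can be gathered into
the kernel of a central extension of a free group. This extension splits, and
so the kernel embeds in a Noetherian module.

The second implication, from (3) to (5), is obtained in \cite{BHMS} by
quoting Theorem 4.2 of \cite{BHMS1}. We prove what is needed in the following
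form.

\begin{letterthm}\label{t:H2}
Let $\G_1$ and $\G_2$ be non-abelian limit groups and let $G$ be any group.
Suppose that $S\subset\G_1\times\G_2\times G$ satisfies $p_i(S)=\G_i$ and
$S\cap\G_i\ne1$ for $i=1,2$. If $p_{12}(S)$ has infinite index in
$\G_1\times\G_2$, then $H_2(S_0;\Q)$ is infinite dimensional for some
subgroup $S_0$ of finite index in $S$.
\end{letterthm}

The argument in \cite{BHMS1} needs three substantial theorems about a
non-abelian limit group: it is virtually an HNN extension with stable letter
in a prescribed non-trivial normal subgroup \cite{BH2}; its subgroups with
finite first Betti number are finitely generated \cite{BH1}; and a finitely
generated subgroup containing a non-trivial normal subgroup has finite index
\cite[Theorem 4.1]{BHMS1}. These reduce the problem to a virtually cyclic
case, which is settled by a further argument with the tori coming from
$(S\cap\G_1)\times(S\cap\G_2)$. We too use such tori, but we need none of the
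three theorems and no separate case. We simply write down $2$-cocycles and
evaluate them on the tori.

Apart from textbook material, we quote only the following three facts. The
first two also underlie the original proof.

\begin{enumerate}
\item[(F1)] Every finitely generated residually free group embeds in a direct
product of finitely many limit groups \cite[Corollary 19]{BMR}.
\item[(F2)] Every limit group can be built from free abelian groups of finite
rank by finitely many amalgamated free products and HNN extensions over
cyclic, possibly trivial, subgroups. In particular, limit groups are finitely
presented. This is due to Kharlampovich and Myasnikov \cite{KM} and Sela
\cite{Se}; see \cite[Corollary 2.2]{BK}. (The surface groups listed there as
building blocks are themselves built in this way.)
\item[(F3)] If $Q$ is finitely generated and virtually nilpotent, then all
subgroups of $Q$ are finitely presented and $\Z Q$ is Noetherian
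\cite{Hall}.
\end{enumerate}

Section \ref{s:key} contains the substitute for the 1-2-3 Theorem, and
Theorem \ref{t:pairs} is deduced from it in Section \ref{s:sdp}. In Section
\ref{s:cocycles} we construct cocycles on limit groups. These are used in
Section \ref{s:char} to prove Theorem \ref{t:H2}, after which we assemble the
proof of Theorem \ref{t:main}. The algorithmic results of \cite{BHMS} are not
treated here.

\section{A finite presentation lemma}\label{s:key}

Recall that if a finitely presented group is given by a presentation on a
finite generating set, then all but finitely many of the relators can be
discarded. The use of Noetherian modules to bound the relations of a group
goes back to P.~Hall \cite{Hall}; for a homological use of ring-theoretic
finiteness in the study of fibre products, see \cite{Ku2}.

\begin{lemma}\label{l:key}
Let $N$ and $L$ be normal subgroups of a group $S$ with $N\cap L=1$. Suppose
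that $N$ is finitely generated, $L$ is free, $S/N$ and $S/L$ are finitely
presented, and $S/NL$ is virtually nilpotent. Then $S$ is finitely presented.
\end{lemma}

\begin{proof}
The group $S$ is finitely generated because $N$ and $S/N$ are. Hence $L$ is
the normal closure of a finite set $B$. Let $A$ be a finite generating set
for $N$, and enlarge $A\cup B$ to a finite generating set $X$ for $S$.
Consider a group $E$ defined on the generators $X$ by finitely many relations
that hold in $S$. Write $\tilde N$ for the subgroup of $E$ generated by $A$,
and $\tilde L$ for the normal closure of $B$ in $E$. By taking enough
relations we can arrange that:
\begin{enumerate}
\item[(a)] $\tilde N$ is normal in $E$;
\item[(b)] each element of $A$ commutes with each element of $B$;
\item[(c)] the maps $E/\tilde N\to S/N$ and $E/\tilde L\to S/L$ are
isomorphisms.
\end{enumerate}
For (a), we express each $x^{\pm1}ax^{\mp1}$, with $x\in X$ and $a\in A$, as
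a word in $A$. The relations (b) hold in $S$ since $[N,L]\subset N\cap L$.
Finitely many relations suffice for (c) since $S/N$ and $S/L$ are finitely
presented. It remains to show that $K=\ker(E\to S)$ is the normal closure of
a finite set.

The centralizer of $\tilde N$ is normal in $E$ and contains $B$, so
$[\tilde N,\tilde L]=1$. By (c) we have $K\subset\tilde N\cap\tilde L$.
Therefore
$$1\to K\to\tilde L\to L\to1$$
is a central extension. As $L$ is free, $\tilde L\cong K\times L$, and so $K$
injects into $M=\tilde L/[\tilde L,\tilde L]$. Under conjugation, $M$ is a
module over $E/\tilde N\tilde L\cong S/NL$, and it is generated by the image
of $B$. By (F3), its submodule $K$ is finitely generated. A finite set of
module generators for $K$ generates it as a normal subgroup of $E$.
\end{proof}

\section{Subdirect products}\label{s:sdp}

To apply Lemma \ref{l:key} we need two elementary observations. The first is
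the commutator argument of \cite{BM}, and the second is from
\cite[Section 3]{BHMS}; we include their proofs. For a subdirect product
$S\subset G_1\times\dots\times G_n$, put
$$L_i=S\cap G_i,\qquad N_i=S\cap\ker p_i .$$
Each $L_i$ is normal in $G_i$.

\begin{prop}\label{p:nilp}
Let $S$ be a subdirect product of finitely generated groups $G_1,\dots,G_n$,
where $n\ge2$, and suppose that $[G_i\times G_j:p_{ij}(S)]<\infty$ for all
$i<j$. Then
\begin{enumerate}
\item each $G_i/L_i$ is virtually nilpotent;
\item $N_n$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $j\ne i$, the subgroup $p_i(N_j)=G_i\cap p_{ij}(S)$ has finite index
in $G_i$. Hence so does $H=\bigcap_{j\ne i}p_i(N_j)$. Given elements
$h_j\in H$ $(j\ne i)$, lift each $h_j$ to $s_j\in N_j$. The iterated
commutator of the $s_j$ lies in $\bigcap_{j\neq i}N_j=L_i$, so it equals the
iterated commutator of the $h_j$. Thus $L_i$ contains the $(n-1)$-st term of
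the lower central series of $H$.

(2) Put $\Lambda=L_1\times\dots\times L_{n-1}\subset N_n$. By (1) and (F3),
the group $N_n/\Lambda$ is finitely generated. For $i<n$, the group
$p_i(N_n)$ is finitely generated and $p_i(N_n)/L_i$ is finitely presented, so
$L_i$ is the normal closure in $p_i(N_n)$ of a finite set $Y_i$. Choose a
finitely generated subgroup $N'\subset N_n$ that contains all the $Y_i$ and
maps onto $N_n/\Lambda$ and onto each $p_i(N_n)$. Then $N'$ contains each
$L_i$ with $i<n$, and hence $N'=N_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:pairs}}
Each $p_i(S)$ has finite index in $G_i$ and is therefore finitely presented,
so we may assume that $S$ is subdirect.

We may also assume that the factors are free of finite rank. (A reduction of
this kind is used in \cite{Ku1} and \cite{CS}.) Indeed, write $G_i=F_i/R_i$
with $F_i$ free of finite rank, and let $\hat S$ be the preimage of $S$ in
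$F_1\times\dots\times F_n$. It is subdirect, and its projections to pairs
have finite index. Each $R_i$ is the normal closure of a finite set in $F_i$,
hence also in $\hat S$. So if $\hat S$ is finitely presented, then so is
$S=\hat S/(R_1\times\dots\times R_n)$.

For subdirect products of free groups we use induction on $n$, starting from
the trivial case $n=1$. When $n\ge2$, take $N=N_n$ and $L=L_n$. Then
$N\cap L=1$, and $L$ and $S/N\cong G_n$ are free. The quotient $S/L$ is the
projection of $S$ to the first $n-1$ factors, which is finitely presented by
induction. By Proposition \ref{p:nilp}, $N$ is finitely generated and
$S/NL\cong G_n/L_n$ is virtually nilpotent. Lemma \ref{l:key} now shows that
$S$ is finitely presented. \qed

\section{Cocycles on limit groups}\label{s:cocycles}

For a group $Q$, let $\ell^2Q$ be the real Hilbert space with orthonormal
basis $\{\delta_q\mid q\in Q\}$. Left and right translation give commuting
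orthogonal actions of $Q$ on it. Given a homomorphism $\pi:\D\to Q$, a
{\em cocycle} is a map $d:\D\to\ell^2Q$ such that
$d(gh)=d(g)+\pi(g)d(h)$. This identity implies that
\begin{equation}\label{e:conj}
d(gtg^{-1})=\pi(g)d(t)\qquad\text{if }\pi(t)=1 .
\end{equation}

The goal of this section is the following result.

\begin{prop}\label{p:fox}
Let $\G$ be a non-abelian limit group, $L\neq1$ a normal subgroup, and
$\pi:\G\to Q$ a homomorphism. Then there are a subgroup $\D$ of finite index
in $\G$, an element $t\in L\cap\D$ and a cocycle $d:\D\to\ell^2Q$ with
$$\|d(t)-\delta_1\|<1/3 .$$
\end{prop}

When $\G$ is free, M.~Hall's theorem lets one choose $\D$ with a basis
element $t\in L$, and the Fox derivative $\partial/\partial t$ gives
$d(t)=\delta_1$ exactly. In general there are relators to be respected. We
shall see that they are so few that a small correction takes care of them.

\subsection{Presentations with few relators}
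A {\em residual chain} in a group is a descending sequence of normal
subgroups of finite index with trivial intersection. Every limit group has
one. The next lemma is a weak form of the volume gradient calculation of
Bridson and Kochloukova \cite{BK}, and we prove it by their method.

\begin{lemma}\label{l:count}
Let $(\G_k)$ be a residual chain in a limit group $\G\ne1$, and put
$n_k=[\G:\G_k]$. Then $\G_k$ has a finite presentation with $m_k$ generators
and $r_k$ relators such that $r_k/n_k\to0$ and, if $\G$ is non-abelian,
$m_k-1\ge n_k$.
\end{lemma}

\begin{proof}
If $\G$ is abelian, then $\G_k\cong\G$ and $n_k\to\infty$, so a fixed
presentation will do. Otherwise, we induct on the least number of steps
needed to build $\G$ in (F2). Thus $\G=A*_CB$ or $\G=A*_C$, where $C$ is
cyclic and the vertex groups are non-trivial limit groups for which the lemma
is known.

For $H=A,B,C$, the groups $H_k=H\cap\G_k$ form a residual chain in $H$. The
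action on the Bass--Serre tree expresses $\G_k$ as the fundamental group of a
graph of groups with $n_k/[H:H_k]$ vertices or edges of type $H$, each
carrying a copy of $H_k$. Give the vertex groups the presentations provided
by induction, and take the standard presentation of the graph of groups.

Its relators are those of the vertex groups, together with one for each edge
if $C\ne1$. The vertex groups contribute $o(n_k)$ relators by induction. If
$C\ne1$, then $C$ is infinite, so the number $n_k/[C:C_k]$ of edges is also
$o(n_k)$.

Its generators are those of the vertex groups, together with one for each
edge outside a maximal tree. So if there are $e$ edges, and $m(v)\ge1$
generators at the vertex $v$, then
$$m_k-1=e+\sum_v\big(m(v)-1\big).$$
If $C=1$, then $e=n_k$. If a vertex group, say $A$, is non-abelian, then each
of the $n_k/[A:A_k]$ vertices of type $A$ contributes at least $[A:A_k]$ to
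the sum. In both cases $m_k-1\ge n_k$.

There is no other case. For suppose that $C\ne1$ and the vertex groups are
abelian. Map $\G$ onto a non-abelian free group so that $C$ survives, and let
$Z$ be the maximal cyclic subgroup containing the image of $C$. The vertex
groups map into $Z$. So does the stable letter, if there is one, because $Z$
is malnormal. This contradicts surjectivity.
\end{proof}

Next we move almost all of the generators into a given normal subgroup. The
estimate used for this is a familiar one in the study of rank gradient
(cf.~\cite{AJN}).

\begin{lemma}\label{l:inL}
Let $\G$ be a non-abelian limit group and $L\ne1$ a normal subgroup. Then
some subgroup $\D$ of finite index in $\G$ has a presentation
$$\<x_1,\dots,x_a,\ t_1,\dots,t_m\mid \rho_1,\dots,\rho_r\>$$
in which every $t_j$ represents an element of $L$, and $r<m/9$.
\end{lemma}

\begin{proof}
Suppose that $\G$ has $b$ generators, and take $\D=\G_k$ as in Lemma
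\ref{l:count}. The subgroup $\D L$ has index $n_k/[L:L\cap\G_k]$ in $\G$.
Hence it can be generated by
$$a=\frac{b\,n_k}{[L:L\cap\G_k]}$$
elements, and so can its quotient $\D L/L\cong\D/(\D\cap L)$. Since $L$ is
infinite, $a=o(n_k)$.

Choose $x_1,\dots,x_a\in\D$ that generate $\D$ modulo $\D\cap L$. Lemma
\ref{l:count} gives a presentation of $\D$ with generators $y_1,\dots,y_m$,
where $m>n_k$. Adjoin the $x_i$ to it, with one defining relator each. For
each $j$ there is a word $w_j$ in the $x_i$ such that $t_j=y_jw_j$ represents
an element of $L$. Replacing the $y_j$ with the $t_j$ is a change of free
basis, so the number of relators is still $r=r_k+a=o(n_k)$. Take $k$ large.
\end{proof}

\subsection{Solving the cocycle equations}
The following is the basic inequality for von Neumann dimension \cite{Lu},
which is the usual means of obtaining $\ell^2$-cocycles from a surplus of
generators. The proof needs only the polar decomposition. Let
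$e_j\in(\ell^2Q)^m$ have $\delta_1$ as its $j$-th coordinate and $0$
elsewhere, and define $f_i\in(\ell^2Q)^r$ in the same way.

\begin{lemma}\label{l:dim}
Let $m\geq 1$, and let $J:(\ell^2Q)^m\to(\ell^2Q)^r$ be a bounded operator
that commutes with right translations. Then there are an index $j$ and a
vector $v\in\ker J$ with $\|v-e_j\|^2\le r/m$.
\end{lemma}

\begin{proof}
Let $U$ be the partial isometry in the polar decomposition of $J$. It
commutes with right translations, and $P=U^*U$ is the orthogonal projection
onto $(\ker J)^\perp$. Since $\<Ue_j,f_iq\>=\<e_jq^{-1},U^*f_i\>$ for
$q\in Q$, Parseval's identity gives
$$\sum_{j}\|Pe_j\|^2=\sum_j\|Ue_j\|^2=\sum_{i,j,q}\<Ue_j,f_iq\>^2
=\sum_i\|U^*f_i\|^2\le r .$$
So $\|Pe_j\|^2\le r/m$ for some $j$, and we take $v=e_j-Pe_j$.
\end{proof}

\subsection{Proof of Proposition \ref{p:fox}}
Take $\D$ and its presentation from Lemma \ref{l:inL}. Let $F$ be the free
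group on the generators, mapped to $Q$ through $\pi$. Each
$v=(v_1,\dots,v_m)\in(\ell^2Q)^m$ determines a cocycle $d_v$ on $F$ with
$d_v(x_i)=0$ and $d_v(t_j)=v_j$. For a fixed word $w$, the value $d_v(w)$ is
a finite sum of terms $\pm qv_j$ with $q\in Q$ independent of $v$. Hence
$$Jv=\big(d_v(\rho_1),\dots,d_v(\rho_r)\big)$$
defines a bounded operator that commutes with right translations. Lemma
\ref{l:dim} provides $j$ and $v\in\ker J$ with $\|v_j-\delta_1\|<1/3$. By
(\ref{e:conj}), $d_v$ vanishes on the normal closure of the relators, so it
descends to a cocycle $d$ on $\D$. Put $t=t_j$. \qed

\section{The characterization}\label{s:char}

\subsection{Proof of Theorem \ref{t:H2}}
Since $p_{12}(S)$ is subdirect in $\G_1\times\G_2$, Goursat's lemma gives
epimorphisms $\pi_i:\G_i\to Q$ such that
$$p_{12}(S)=\{(g_1,g_2)\mid\pi_1(g_1)=\pi_2(g_2)\}.$$
The index of this subgroup is $|Q|$, so $Q$ is infinite. For $i=1,2$, the
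subgroup $L_i=S\cap\G_i$ is non-trivial, normal in $\G_i$, and contained in
$\ker\pi_i$. Proposition \ref{p:fox} gives $\D_i\subset\G_i$ of finite index,
$t_i\in L_i\cap\D_i$, and cocycles $d_i:\D_i\to\ell^2Q$ such that
$u_i=d_i(t_i)$ is within $1/3$ of $\delta_1$.

Let $S_0=S\cap(\D_1\times\D_2\times G)$, which has finite index in $S$. The
maps $\pi_1p_1$ and $\pi_2p_2$ restrict to the same homomorphism
$\pi:S_0\to Q$. Hence both $c_1=d_1p_1$ and $c_2=d_2p_2$ are cocycles on
$S_0$ with respect to $\pi$, as are their right translates. For $q\in Q$, the
cup product
$$\omega_q(g,h)=\<\,c_1(g)q,\ \pi(g)c_2(h)\,\>$$
is therefore a $2$-cocycle on $S_0$ with trivial coefficients $\R$.

We evaluate these cocycles on tori. The group $Q_0=\pi_2(\D_2)$ has finite
index in $Q$, so it is infinite. For each $s\in Q_0$, choose $g_s\in\D_2$
with $\pi_2(g_s)=s$, and put $y_s=g_st_2g_s^{-1}\in L_2\cap\D_2$. Then $t_1$
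and $y_s$ are commuting elements of $S_0$. A coboundary takes the same value
on $(t_1,y_s)$ as on $(y_s,t_1)$, so there is a linear map
$$\Phi:H^2(S_0;\R)\to\R^{Q_0},\qquad
\Phi[\omega](s)=\omega(t_1,y_s)-\omega(y_s,t_1).$$
Now $\pi(t_1)=1$ and $c_1(y_s)=0$, while $c_2(y_s)=su_2$ by (\ref{e:conj}).
Thus $\phi_q=\Phi[\omega_q]$ is the function
$$\phi_q(s)=\<u_1q,\ su_2\>.$$

The functions $\phi_q$ are uniformly bounded by $\|u_1\|\,\|u_2\|$. Each of
them vanishes at infinity on $Q_0$, as one sees by approximating $u_1$ and
$u_2$ with finitely supported vectors. On the other hand, $u_1q$ and $qu_2$
are both within $1/3$ of the unit vector $\delta_q$, so
$$\phi_q(q)>1-\tfrac13-\tfrac13-\tfrac19=\tfrac29
\qquad\text{for all }q\in Q_0 .$$
If the $\phi_q$ spanned a finite dimensional space, there would be a sequence
of distinct $q_k\in Q_0$ with $\phi_{q_k}$ converging uniformly to some
function $\phi$ in that space. Then $\phi$ would vanish at infinity, and yet
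$\liminf\phi(q_k)\ge2/9$, which is impossible.

Hence $H^2(S_0;\R)={\rm Hom}_\Q(H_2(S_0;\Q),\R)$ has infinite dimension over
$\R$, and $H_2(S_0;\Q)$ has infinite dimension over $\Q$. \qed

\subsection{Proof of Theorem \ref{t:main}}
A finitely presented group has type $\FP_2(\Q)$. This property passes to
subgroups of finite index and makes $H_2(-;\Q)$ finite dimensional. So (1)
implies (2), and (2) implies (3). Theorem \ref{t:H2}, applied to each pair of
non-abelian factors in a neat embedding, shows that (3) implies (5).

To pass from (5) to (4) we need a neat embedding to exist, and here we argue
as in \cite{BHMS}. Start with an embedding from (F1), merge the abelian
factors, and replace each factor by the image of $S$ in it; any factor that
becomes abelian is merged with the abelian one in the same way. This gives a
subdirect embedding $S\hookrightarrow\G_0\times\dots\times\G_n$ in which
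$\G_0$ is free abelian of finite rank and the other factors are non-abelian
limit groups. Choose such an embedding with $n+{\rm rank}\,\G_0$ minimal. If
$S\cap\G_i=1$ for some $i\ge1$, we could delete $\G_i$. If $S\cap\G_0$ had
infinite index in $\G_0$, there would be a primitive element $z\in\G_0$ with
$S\cap\<z\>=1$, and we could replace $\G_0$ by $\G_0/\<z\>$. So the embedding
is neat.

Finally, assume (4). If $n=0$, then $S=\G_0$ is finitely presented.
Otherwise, for each $j\ge1$ the group $p_{0j}(S)$ contains $S\cap\G_0$ and
maps onto $\G_j$, so it has finite index in $\G_0\times\G_j$. Thus the
projections of $S$ to all pairs of factors have finite index. The factors are
finitely presented by (F2), and Theorem \ref{t:pairs} gives (1). \qed

\begin{thebibliography}{99}

\bibitem{AJN} M.~Ab\'ert, A.~Jaikin-Zapirain and N.~Nikolov,
{\em The rank gradient from a combinatorial viewpoint},
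Groups Geom. Dyn. {\bf 5} (2011), 213--230.

\bibitem{BBMS} G.~Baumslag, M.~R.~Bridson, C.~F.~Miller~III and H.~Short,
{\em Fibre products, non-positive curvature, and decision problems},
Comment. Math. Helv. {\bf 75} (2000), 457--477.

\bibitem{BMR} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov,
{\em Algebraic geometry over groups I: Algebraic sets and ideal theory},
J. Algebra {\bf 219} (1999), 16--79.

\bibitem{BR} G.~Baumslag and J.~E.~Roseblade,
{\em Subgroups of direct products of free groups},
J. London Math. Soc. (2) {\bf 30} (1984), 44--52.

\bibitem{BH1} M.~R.~Bridson and J.~Howie,
{\em Normalisers in limit groups},
Math. Ann. {\bf 337} (2007), 385--394.

\bibitem{BH2} M.~R.~Bridson and J.~Howie,
{\em Subgroups of direct products of elementarily free groups},
Geom. Funct. Anal. {\bf 17} (2007), 385--403.

\bibitem{BHMS1} M.~R.~Bridson, J.~Howie, C.~F.~Miller~III and H.~Short,
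{\em Subgroups of direct products of limit groups},
Ann. of Math. (2) {\bf 170} (2009), 1447--1467.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller~III and H.~Short,
{\em Finitely presented residually free groups},
arXiv:0809.3704 (2008).

\bibitem{BHMS2} M.~R.~Bridson, J.~Howie, C.~F.~Miller~III and H.~Short,
{\em On the finite presentation of subdirect products and the nature of
residually free groups},
Amer. J. Math. {\bf 135} (2013), 891--933.

\bibitem{BK} M.~R.~Bridson and D.~H.~Kochloukova,
{\em Volume gradients and homology in towers of residually-free groups},
Math. Ann. {\bf 367} (2017), 1007--1045; arXiv:1309.1877.

\bibitem{BM} M.~R.~Bridson and C.~F.~Miller~III,
{\em Structure and finiteness properties of subdirect products of groups},
Proc. London Math. Soc. (3) {\bf 98} (2009), 631--651.

\bibitem{CS} T.~Cohen and M.~Shusterman,
{\em Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for discrete
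groups}, arXiv:2607.18079 (2026).

\bibitem{Hall} P.~Hall,
{\em Finiteness conditions for soluble groups},
Proc. London Math. Soc. (3) {\bf 4} (1954), 419--436.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov,
{\em Irreducible affine varieties over a free group II},
J. Algebra {\bf 200} (1998), 517--570.

\bibitem{Ku1} B.~Kuckuck,
{\em Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture},
Q. J. Math. {\bf 65} (2014), 1293--1318.

\bibitem{Ku2} B.~Kuckuck,
{\em Finiteness properties of fibre products over virtually nilpotent
quotients}, arXiv:2609.08911 (2026).

\bibitem{Lu} W.~L\"uck,
{\em $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory},
Springer, Berlin, 2002.

\bibitem{Se} Z.~Sela,
{\em Diophantine geometry over groups I: Makanin--Razborov diagrams},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 93} (2001), 31--105.

\end{thebibliography}

\end{document}
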